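# Point Identification of Fixed Effects Dynamic Logit Models with Arbitrary Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems that identify dynamic logit models with fixed effects rely on support conditions for the covariates. These conditions fail when the covariates are time dummies or trends, and it has been an open question whether the parameters are then always identified in a short panel. We show that they are. With six periods, counting the initial one, a single covariate history identifies state dependence and every change in the covariate index, for any distribution of the fixed effect and the initial condition. The slopes are therefore identified if and only if the rank condition of the linear fixed effects model holds. Six is the smallest such number: we construct two five-period models that differ in state dependence and generate the same data. We also prove identification, in a longer panel of fixed length, with several lags and with ordered outcomes.

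## 1 Introduction

Persistence in individual choices may reflect state dependence or permanent differences between individuals. The dynamic logit model with fixed effects (FE) is the standard tool for separating the two without restricting those differences. Without covariates, four periods identify state dependence (Chamberlain, 1985). With covariates, Honoré and Kyriazidou (2000) obtain identification from individuals whose covariates are the same, or arbitrarily close, in two adjacent periods. There are no such individuals when the model contains time dummies, a trend, or age.

Kitazawa (2022) and Honoré and Weidner (2025) found moment equations that hold for any covariates. These equations are nonlinear, however, and they can have false roots. This leaves open a basic question, studied numerically by Honoré and Tamer (2006) and Honoré and Kyriazidou (2019). Is the model point identified for all covariates and all distributions of the fixed effect, and how many periods does this take?

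This paper answers both parts of the question. Proposition 1 shows that six periods suffice, under a rank condition that is also necessary. Proposition 2 shows that five do not. These are the main results. Proposition 3 gives conditions under which ten explicit moment equations have a unique root and a Jacobian of full rank. Proposition 4 extends identification to any number of lags and to ordered outcomes.

The starting point is an idea of Aguirregabiria and Carro (2021). In a logit model, a weighted sum of probabilities of choice histories is the population average of a rational function of the exponentiated fixed effect. Questions about an unrestricted distribution can thus be reduced to questions about polynomials of low degree. They take the slopes as known and choose the weights so that the function is a marginal effect. We compute the weights at a *false* value of the slopes. The relevant polynomials turn out to be quadratics, and we weight earlier choices to obtain a function that never changes sign. Its average cannot be zero, so the false value is rejected.

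The closest identification theorem is that of Honoré and Weidner (2025), who build on functional differencing (Bonhomme, 2012). It uses four periods, but requires every covariate to move in both directions in prescribed patterns, which excludes time dummies and trends. Honoré, Muris, and Weidner (2025) treat ordered outcomes, also under support conditions. Dano (2023) identifies models with several lags by sending a regressor to infinity. We use the moment functions of this literature. What is new is the proof of identification without support conditions, and the minimal panel length.

Two papers address time effects directly. Dobronyi, Gu, and Kim (2021) characterize the identified set through a truncated moment problem, and study four-period examples in which inequalities eliminate false roots. We use their representation to prove Proposition 2. Kitazawa (2026) derives five-period equations that are linear in transformed parameters when time effects are the only covariates. These identify the parameters when the linear system has full rank. Proposition 2 implies that no five-period method can succeed for every data generating process.

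Counting sign changes is a classical technique (Karlin and Studden, 1966), which Davezies, D'Haultfœuille, and Mugnier (2023) apply to static panels. Our treatment of fixed effects with few support points is an elementary case of the uniqueness argument of Kruskal (1977).

Section 2 studies the binary model with one lag. Section 3 covers several lags and ordered outcomes, and Section 4 concludes. All proofs are in the Appendix.

## 2 Binary choice model

### 2.1 Model

We omit the individual subscript. The researcher observes $(y_t,\mathbf x_t)$ for $t=1,\dots,T$. The choice $y_1$ is the initial condition, and

$$y_t=\mathbb 1\{\alpha+\beta y_{t-1}+\mathbf x_t'\boldsymbol\gamma+\varepsilon_t\ge0\},\qquad t=2,\dots,T.\tag{1}$$

**ASSUMPTION 1.** *(A) (Logit) The shocks $\varepsilon_2,\dots,\varepsilon_T$ are i.i.d. with logistic distribution function $\Lambda$. (B) (Strict exogeneity) They are independent of $(\alpha,y_1,\mathbf x_1,\dots,\mathbf x_T)$. (C) (Fixed effects) The joint distribution of $\alpha\in\mathbb R$, $y_1$, and the covariates is unrestricted.* ∎

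A *cell* is a value of the initial condition and the covariate history. Within a cell, write

$$v_t=\mathbf x_t'\boldsymbol\gamma,\qquad u_t=e^{v_t},\qquad b=e^\beta,\qquad a=e^\alpha.$$

A *structure* consists of $\theta=(\beta,v_2,\dots,v_T)$ and a distribution $\mu$ of $a$ on $(0,\infty)$. Structures $(\theta,\mu)$ and $(\tilde\theta,\tilde\mu)$ are *equivalent* if they imply the same distribution of $(y_2,\dots,y_T)$. The fixed effect absorbs a common shift in the $v_t$, so only their differences can be identified.

### 2.2 Weighted sums of choice probabilities

Fix a date $t$ with $2\le t\le T-2$, and let $j=y_{t-1}$. Define $r=u_{t+2}/u_{t+1}$ and $s=b^ju_t/u_{t+1}$. Tildes denote the same quantities at a trial value $\tilde\theta$. With $I_{001}$ the indicator of $(y_t,y_{t+1},y_{t+2})=(0,0,1)$, and similarly for other histories, consider the weights

$$\begin{aligned}
w_t^A(\tilde\theta)&=(1-1/\tilde r)I_{001}+I_{010}+I_{011}-(\tilde rI_{100}+\tilde bI_{101})/\tilde s,\\
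w_t^B(\tilde\theta)&=\big[(1-\tilde r)I_{110}+I_{100}+I_{101}\big]/\tilde s-I_{010}-I_{011}/(\tilde b\tilde r).
\end{aligned}\tag{2}$$

Up to scale, these are the moment functions of Kitazawa (2022) and Honoré and Weidner (2025). We need their means when the trial value is wrong. Measure its errors by

$$\eta=b/\tilde b,\qquad\rho=r/\tilde r,\qquad\kappa_j=s/\tilde s,$$

so that $\kappa_1=\eta\kappa_0$. Put $z=au_{t+1}$. The individual's probabilities of staying in states 0 and 1 at date $t+1$ are

$$X=\frac1{1+z},\qquad Y=\frac{bz}{1+bz}.$$

**Lemma 1.** *Conditional on $a$ and on any past with $y_{t-1}=j$,*

$$\mathbb E_\theta\big[w_t^A(\tilde\theta)\big]=\frac{z\,A_j}{(1+sz)(1+rz)},\qquad
\mathbb E_\theta\big[w_t^B(\tilde\theta)\big]=\frac{z\,B_j}{(1+sz)(1+brz)},$$

*where*

$$\begin{aligned}
A_j&=\tilde r(\rho-\kappa_j)+(1-\rho)X+\kappa_j\tilde r(1-\rho/\eta)Y,\\
B_j&=\kappa_j-\rho\eta+(\rho\eta-1)X+\kappa_j\tilde r(\rho-1)Y.
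\end{aligned}\tag{3}$$

*In particular, both means are zero when $\tilde\theta=\theta$.* ∎

*Proof of Lemma 1.* See Appendix A.1.

### 2.3 Identification: Six periods are sufficient

After multiplication by $(1+z)(1+bz)$, the functions in (3) are polynomials of degree at most two. The next lemma, a variant of the interlacing property of orthogonal polynomials, restricts such pairs.

**Lemma 2.** *Let $\nu$ be a nonzero positive measure on $(0,\infty)$, and let $\xi$ be continuous and strictly increasing. Let $\ell_1,\ell_2$ be affine functions that are positive on $(0,\infty)$, and let $F,G$ be polynomials of degree at most two. Suppose that*

$$\int\ell_1F\,\xi^k\,d\nu=\int\ell_2G\,\xi^k\,d\nu=0,\qquad k=0,1.$$

*Then no linear combination of $F$ and $G$ is strictly positive on all of $(0,\infty)$.* ∎

*Proof of Lemma 2.* See Appendix A.2.

The equations $A_j=0$ and $B_j=0$ describe two lines in the $(X,Y)$ plane. With six periods, Lemma 2 forces them to meet inside the unit square, both for $j=0$ and for $j=1$. A determinant identity shows that this is impossible if $\tilde\beta\ne\beta$.

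**Proposition 1.** *Consider model (1) under Assumption 1, with $T\ge6$.*

*(A) In any cell, equivalent structures satisfy $\tilde\beta=\beta$ and $\tilde v_t-\tilde v_{t-1}=v_t-v_{t-1}$ for $t=3,\dots,T$.*

*(B) The parameter $\beta$ is always point identified. The vector $\boldsymbol\gamma$ is point identified if and only if there is no $\mathbf c\ne0$ such that $\mathbf x_2'\mathbf c=\dots=\mathbf x_T'\mathbf c$ almost surely.* ∎

*Proof of Proposition 1.* See Appendix A.3.

**Remark 1.1.** The covariates may be discrete, or identical for all individuals. Everyone may start in the same state, and $\mu$ may be degenerate. Because part (A) holds cell by cell, it also applies when $\beta$ and the $v_t$ are unrestricted functions of the covariate history.

**Remark 1.2** *(Average marginal effects).* The weights in Proposition 3 of Aguirregabiria and Carro (2021) depend only on $\beta$ and on differences of the $v_t$. With $T\ge6$, the average marginal effects in that proposition are therefore identified with no condition on the support of the covariates.

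### 2.4 Identification: Six periods are necessary

With five periods, a cell has four parameters and eight moment equations (Honoré and Weidner, 2025). This surplus of equations does not guarantee identification.

**Proposition 2.** *Let $T=5$, let the covariates be time dummies, and let $y_1=0$. There are two equivalent structures with $\tilde\beta\ne\beta$. In each, the fixed effect has four support points. Consequently, $\beta$ is point identified for every process satisfying Assumption 1 if and only if $T\ge6$.* ∎

*Proof of Proposition 2.* See Appendix A.4.

**Remark 2.1.** The example has strongly negative state dependence and a common initial choice. We do not determine whether five periods suffice when $\beta\ge0$, or when both initial choices occur with the same covariate history.

### 2.5 Identification from moment equations

For $T=6$, consider the following ten equations in the five parameters $\tilde\beta$ and $\tilde v_t-\tilde v_{t-1}$:

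$$\begin{aligned}
&\mathbb E\big[\mathbb 1\{y_2=k,y_3=j\}\,w_4^A(\tilde\theta)\big]=\mathbb E\big[\mathbb 1\{y_2=k,y_3=j\}\,w_4^B(\tilde\theta)\big]=0,\quad j,k\in\{0,1\},\\
&\mathbb E\big[w_3^B(\tilde\theta)\big]=\mathbb E\big[w_2^B(\tilde\theta)\big]=0.
\end{aligned}\tag{4}$$

**Proposition 3.** *In any cell, every solution of (4) has $\tilde\beta=\beta$. If $\beta\ne0$ and $\mu$ has at least three support points, the true value is the only solution, and the Jacobian there has rank five.* ∎

*Proof of Proposition 3.* See Appendix A.5.

**Remark 3.1** *(Estimation).* Suppose that the cell has positive probability, as in a model with only time effects. Assume random sampling and a compact parameter set with the truth in its interior. Under the conditions of Proposition 3, GMM based on (4) is then root-$N$ consistent and asymptotically normal (Hansen, 1982).

## 3 Higher-order dynamics and ordered choice

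### 3.1 Model

Let $y_t\in\{0,\dots,J\}$, and let the state be $\mathbf s_t=(y_{t-1},\dots,y_{t-L})$. The first $L$ choices form the initial condition. For $t>L$, given the covariates, the fixed effect, and all past choices,

$$\mathbb P(y_t\ge j)=\Lambda\big(\alpha+v_t+\beta_j(\mathbf s_t)\big),\qquad j=1,\dots,J.\tag{5}$$

The unknown functions satisfy $\beta_1>\dots>\beta_J$, with the normalization $\beta_1(\mathbf 0)=0$. This covers the binary model with $L$ lags, duration dependence up to $L$ periods, and the dynamic ordered logit.

### 3.2 Identification

**Proposition 4.** *Consider model (5) with the parameter space restricted by $\max_{\mathbf s}\beta_1(\mathbf s)\le M$. Let $k$ be an integer greater than $L(e^{M/2}-1)/2$, and suppose that*

$$T\ge2(J+1)(L+1)(k+L).$$

*In any cell, the functions $\beta_1,\dots,\beta_J$ and all differences among $v_{L+1},\dots,v_T$ are point identified, whatever the distribution of the fixed effect.* ∎

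*Proof of Proposition 4.* See Appendix A.6.

**Remark 4.1.** This panel length is not sharp. It depends on the bound $M$, but not on the covariates, their coefficients, or the distribution of $\alpha$.

## 4 Conclusion

Support conditions on the covariates are not needed to identify the FE dynamic logit model. Six periods identify state dependence in every population, and five do not. The covariate coefficients require only that no combination of covariates be constant over time. Identification extends, with more periods, to several lags and to ordered outcomes.

The proofs count sign changes along a scalar fixed effect. They do not cover unordered multinomial choice, for which Dano, Honoré, and Weidner (2026) derive moment equations and the fixed effect is a vector.

## A Appendix

We repeatedly use the following *sign principle*. Let $f$ be a rational function with no pole in $(0,\infty)$, whose sign changes there are at $z_1,\dots,z_n$. If $\xi_1,\dots,\xi_n$ are continuous and strictly increasing, then $f\prod_i[\xi_i-\xi_i(z_i)]$ has a single sign and vanishes only where $f$ does. If its integral against a positive measure is zero, then $f$ vanishes on the support of that measure.

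### A.1 Proof of Lemma 1

After multiplication by $(1+sz)(1+rz)/z$, the means of $I_{001}$, $I_{010}+I_{011}$, $I_{100}$, and $I_{101}$ are

$$rX,\qquad(1+rz)X,\qquad s(1-Y),\qquad srY/b.$$

Since $(1+z)X=1$, this gives $A_j=r+(1-\rho)X-\kappa_j[\tilde r(1-Y)+rY/\eta]$.

After multiplication by $(1+sz)(1+brz)/z$, the means of $I_{110}$, $I_{100}+I_{101}$, $I_{010}$, and $I_{011}$ are

$$sY,\qquad s(1-Y+rY),\qquad X,\qquad br(1-X).$$

This gives $B_j=\kappa_j[1+(r-\tilde r)Y]-X-\rho\eta(1-X)$. Substituting $r=\rho\tilde r$ yields (3). ∎

### A.2 Proof of Lemma 2

Suppose that a positive combination exists. Multiplying $F$ and $G$ by constants, we may assume that $F>G$ on $(0,\infty)$. Neither polynomial is zero, since the other would then have a strict sign and a nonzero integral.

If $\nu$ has at most two support points, orthogonality to $1$ and $\xi$ forces $F=G=0$ there, a contradiction. So $\nu$ has at least three support points. By the sign principle, each of $F$ and $G$ then has two simple positive roots.

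One of the two polynomials has no zero on the closed interval between the roots of the other. Indeed, if $F$ has a positive leading coefficient, then $G<F\le0$ between the roots of $F$. Otherwise both leading coefficients are negative, and $F>G\ge0$ between the roots of $G$. The rest of the argument is symmetric, so take the first case.

Apply Rolle's theorem to $\ell_1F/(\ell_2G)$ between the roots of $F$. It gives a constant $c\ne0$ such that $H=\ell_1F-c\,\ell_2G$ has a multiple root. The polynomial $H$ is nonzero at the roots of $F$ and has degree at most three. It therefore has at most two distinct zeros and at most one sign change. But $H$ is orthogonal to $1$ and $\xi$, so it vanishes on the support of $\nu$. This is a contradiction. ∎

### A.3 Proof of Proposition 1

For part (A) it suffices to take $T=6$. In a longer panel, apply that case to each window of six periods, conditioning on the history through the first period of the window.

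Define

$$\xi_t(a)=au_t\frac{1+au_{t+1}}{1+abu_{t+1}}\quad(2\le t\le5),\qquad\xi_6(a)=au_6.$$

These functions are strictly increasing. For $t\le5$, the derivative of $\log\xi_t$ in $\alpha$ is $1+\Lambda(\alpha+v_{t+1})-\Lambda(\alpha+v_{t+1}+\beta)>0$.

Let the two structures be equivalent. By Lemma 1 applied to $(\tilde\theta,\tilde\mu)$, the equations (4) hold. Now evaluate them under $(\theta,\mu)$, using the notation of Lemma 1 at $t=4$. We have

$$\mathbb P(y_2=1,y_3=j\mid a)=b^{y_1+j}\,\xi_2(a)\,\mathbb P(y_2=0,y_3=j\mid a).$$

For each $j$, the hypotheses of Lemma 2 therefore hold with $\xi=\xi_2$ and

$$F=(1+z)(1+bz)A_j,\quad G=(1+z)(1+bz)B_j,\quad\ell_1=1+brz,\quad\ell_2=1+rz.$$

Here $\nu$ is the distribution of $z$ multiplied by a strictly positive function. Hence

$$\text{no linear combination of $A_j$ and $B_j$ is positive for all $z>0$.}\tag{6}$$

**Step 1: state dependence.** Suppose that $\eta\ne1$. The matrix

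$$N=\begin{pmatrix}1-\rho&1-\rho/\eta\\ \rho\eta-1&\rho-1\end{pmatrix}$$

has determinant $-\rho(\eta-1)^2/\eta\ne0$. Treating $X$ and $Y$ as free variables, the equations $A_j=B_j=0$ thus have a unique solution $(X_j,Y_j)$, and

$$N\begin{pmatrix}X_0&X_1\\ \kappa_0\tilde rY_0&\kappa_1\tilde rY_1\end{pmatrix}
=\begin{pmatrix}\tilde r(\kappa_0-\rho)&\tilde r(\kappa_1-\rho)\\ \rho\eta-\kappa_0&\rho\eta-\kappa_1\end{pmatrix}.$$

Since $\kappa_1=\eta\kappa_0$, the determinant on the right is $-\tilde r\rho\kappa_0(\eta-1)^2$. Equating determinants gives

$$X_0Y_1-X_1Y_0/\eta=1.$$

So at least one of these four numbers lies outside $(0,1)$. For some $j$, either $X-X_j$ or $Y-Y_j$ then has a strict sign for all $z>0$. Both are linear combinations of $A_j$ and $B_j$, because $N$ is invertible. This contradicts (6), so $\tilde b=b$.

**Step 2: the last change in the index.** We show that $\rho=1$. If $b=1$, the model is static and $u_6/u_5=\mathbb P(y_5=0,y_6=1)/\mathbb P(y_5=1,y_6=0)$. Assume therefore that $b\ne1$.

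Suppose first that $\mu$ has at least three support points. With $\eta=1$, the sum $A_j+B_j=(\tilde r-1)(\rho-\kappa_j)$ is constant, and by (6) it is zero. Thus $F=-G$. Since $\ell_1$ and $\ell_2$ span the affine functions, $G$ is orthogonal to $1$, $z$, $\xi_2$, and $z\xi_2$. It has at most two sign changes, so it vanishes on the support and hence identically. The functions $1,X,Y$ are linearly independent when $b\ne1$, so (3) gives $\rho=1$. If $\tilde\mu$ has at least three support points, exchange the structures.

Suppose finally that both have at most two support points. The likelihood factors as

$$\mathbb P(y_2,\dots,y_6\mid a)=C(a)\,b^{\sum_{t=2}^6y_{t-1}y_t}\prod_{t=2}^6\xi_t(a)^{y_t},\qquad C(a)>0.$$

Because $\tilde b=b$, all affine functions $\varphi_2,\dots,\varphi_6$ satisfy

$$\int C\prod_t\varphi_t(\xi_t)\,d\mu=\int\tilde C\prod_t\varphi_t(\tilde\xi_t)\,d\tilde\mu.$$

Choose $\varphi_2$ so that $\varphi_2(\xi_2)$ is nonzero at exactly one support point $a$ of $\mu$. Taking the other factors equal to one shows that $\varphi_2(\tilde\xi_2)$ is nonzero at some support point $\tilde a$ of $\tilde\mu$. Choose $\varphi_3$ so that $\varphi_3(\tilde\xi_3)$ is nonzero at $\tilde a$ and zero at any other support point.

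Each side now has a single nonzero term. Varying $\varphi_5$ and $\varphi_6$ gives $\xi_t(a)=\tilde\xi_t(\tilde a)$ for $t=5,6$. Hence $au_6=\tilde a\tilde u_6$, and then $au_5=\tilde a\tilde u_5$. Again $\rho=1$.

**Step 3: earlier changes.** At any date at which $\rho=\eta=1$, we have $B_j=\kappa_0-1$ for both $j$. The equation $\mathbb E[w_t^B(\tilde\theta)]=0$ then gives $\kappa_0=1$, which says that $\rho=1$ at the preceding date. Applying this at $t=4,3,2$ proves (A).

For (B), part (A) shows that any observationally equivalent parameter has $\tilde\beta=\beta$, and that $\mathbf x_t'(\tilde{\boldsymbol\gamma}-\boldsymbol\gamma)$ is almost surely constant over $t\ge2$. Conversely, if $\mathbf x_t'\mathbf c$ is constant over $t\ge2$, replacing $(\boldsymbol\gamma,\alpha)$ by $(\boldsymbol\gamma+\mathbf c,\alpha-\mathbf x_2'\mathbf c)$ leaves the data unchanged. ∎

### A.4 Proof of Proposition 2

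We find a direction in which the data do not change in the limit $b\to0$, and then apply the implicit function theorem. Apart from $a,b,u_t,v_t$, and $\mu$, notation is local to this proof.

**Step 1: reduction to moments.** Normalize $u_5=1$ and let $D(a)=(1+au_2)\prod_{t=3}^5(1+au_t)(1+abu_t)$. Then

$$\mathbb P(y_2,\dots,y_5\mid a)=\frac1{D(a)}\prod_{t=2}^5(au_tb^{y_{t-1}})^{y_t}\prod_{t=3}^5(1+au_tb^{1-y_{t-1}}).\tag{7}$$

The sixteen probabilities are linear in $m_k=\int a^kD^{-1}d\mu$, for $k=0,\dots,7$. Only history 0000 involves $m_0$, and only 1111 involves $m_7$, each with a positive coefficient.

We use a classical fact (see Curto and Fialkow, 1991). If $(m_{i+j})_{i,j=0}^3$ and $(m_{i+j+1})_{i,j=0}^3$ are positive definite, then $m_0,\dots,m_7$ are the moments of a positive measure with four atoms in $(0,\infty)$. These two matrices are positive definite for all large $m_0$ and $m_7$, provided that

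$$H_1=(m_{i+j+1})_{i,j=0}^2\quad\text{and}\quad H_2=(m_{i+j+2})_{i,j=0}^2$$

are positive definite.

It is therefore enough to find two values of $(b,u_2,u_3,u_4,m_1,\dots,m_6)$, with different $b$ and with $H_1,H_2$ positive definite, that agree on the fourteen nonconstant histories. We then choose large $m_0$ and $m_7$ for each so that the other two histories also agree. Multiplying each representing measure by its $D$, and dividing by the common total mass, gives equivalent structures.

**Step 2: the limit.** Substitute $b=\delta c$, $m_5=n_5/b$, and $m_6=n_6/b^2$. Divide the expressions for 0011, 1100, 0110, and 0111 by $\delta$. By (7), all fourteen expressions are then polynomials, with the following values at $\delta=0$.

| History | Value | History | Value |
|---|---|---|---|
| 0001 | $m_1$ | 1100 | $c\,u_2u_3^2u_4\,C_1$ |
| 0010 | $u_4(m_1+m_2)$ | 1010 | $u_2u_3u_4\,C_2$ |
| 0100 | $u_3(m_1+u_4m_2)$ | 0110 | $c\,u_3u_4^2\,C_3$ |
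| 1000 | $u_2(m_1+u_3m_2)$ | 1101 | $u_2u_3^2u_4(n_5+n_6)$ |
| 0101 | $u_3(m_2+u_4m_3)$ | 1011 | $u_2u_3u_4(n_5+u_4n_6)$ |
| 1001 | $u_2(m_2+u_3m_3)$ | 0111 | $c\,u_3u_4^2(n_5+u_3n_6)$ |
| 0011 | $c\,u_4(m_2+m_3)$ | 1110 | $u_2u_3^2u_4^2\,n_6$ |

Here

$$\begin{aligned}
C_1&=m_4+n_5+[m_2+(u_3+u_4)m_3]/(u_3u_4),\\
C_2&=m_4+u_4n_5+m_3+(m_2+m_3)/u_3,\\
C_3&=m_4+u_3n_5+m_3+(m_2+m_3)/u_4.
\end{aligned}$$

Multiply the last row and column of $H_1$ by $\sqrt b$, and those of $H_2$ by $b$, and let $\delta\to0$. This shows that both are positive definite for small $\delta>0$, uniformly near any point with

$$m_1,m_2,n_5,n_6>0,\qquad m_1m_3>m_2^2,\qquad m_4>m_3^2/m_2+n_5^2/n_6.\tag{8}$$

**Step 3: a direction that leaves the table unchanged.** Let $\zeta=n_5/n_6$, and use the coordinates

$$\omega=(\log c,v_2,v_3,v_4,m_1,\dots,m_4,\log n_5,\zeta).$$

We seek a point $\omega$ and a direction $\dot\omega$ along which the logarithms of all fourteen entries have zero derivative. Set $c=u_2=m_1=1$, $u_4=u\in(0,1)$, and $\dot v_4=-1$, and treat $u_3$ as a parameter. Fourteen unknowns remain, five in $\omega$ and nine in $\dot\omega$. Write

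$$z=m_2,\qquad g=\dot c/c,\qquad p=\frac1{z+1/u},\qquad\phi=1-\frac{p(1-p)}u.$$

We solve the equations in order at $u_3=u$.

(a) Entries 0001, 0010, 0100, and 1000 give $\dot m_1=0$, $\dot z=1+z$, $\dot v_3=-p$, and $\dot v_2=-\phi$.

(b) Let $V=m_3-z^2$ and $p_t=1/(z+1/u_t)$. The ratios of entries 1001/1000 and 0101/0100 are $z+Vp_3$ and $z+Vp_4$. Eliminating $\dot V$ from their derivatives gives, for any $u_3$,

$$V\left(\frac{\dot p_3}{p_3}-\frac{\dot p_4}{p_4}\right)=(1+z)\left(\frac1{u_4}-\frac1{u_3}\right).\tag{9}$$

At $u_3=u$, the factor multiplying $V$ is $p(1-p)/u>0$. Thus $V=0$ and $\dot V=-(1+z)/p$, so that $\dot m_3=(1+z)(z-1/u)$.

(c) Entry 0011 gives $g=(1-u)/(uz)=p(1-u)/(u-p)>0$.

(d) The ratios 1101/1110 and 1011/1110 are $(1+\zeta)/u_4$ and $(\zeta+u_4)/(u_3u_4)$. Together with entry 1110, they give

$$\dot\zeta=-(1+\zeta),\qquad\zeta=1/p-u>0,\qquad\dot n_5/n_5=\phi+2p+1-1/\zeta.$$

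(e) The ratio 0111/1110 is $c(\zeta+u_3)/(u_2u_3)$. It gives $g+\phi=1-up(1-p)$, or equivalently

$$(1-p)(u-p)=u/(1+u).$$

This equation has a unique root $p\in(0,u)$, which is simple and determines $z>0$. As $u\uparrow1$, we have $p\to1-1/\sqrt2$ and $z\to1+\sqrt2$.

(f) The last three equations are $\dot C_i=k_iC_i$, where

$$k_1=\phi+2p+1-g,\qquad k_2=\phi+p+1,\qquad k_3=p+2-g.$$

Differentiate the identity $C_3-C_2=(u_3-u_4)[n_5+(m_2+m_3)/(u_3u_4)]$, and use $k_3-k_2=up(1-p)$. The result is $pC_2=n_5+z(1+z)/u^2$. This determines $m_4$ given $n_5$, and it implies

$$m_4-z^3-\zeta n_5=\frac{z(1+z)(1-u^2)}{pu^2}>0.\tag{10}$$

(g) We also have $C_2-C_1=(u_4-1)(n_5+E)$, where $E=(m_2+u_3m_3)/(u_3u_4)$. At our point $E=z/(up)$, and entry 1001 gives $\dot E=k_2E$. Differentiate this identity and substitute $C_2=n_5/p+E(1+z)/u$ to obtain

$$(1+\zeta)\left(\frac1{uz}-\frac1\zeta\right)n_5
=E\left[\frac{1+u}u+p-\frac p{u^2}-\frac1{uz}\left(1-u+\frac{1+z}u\right)\right].$$

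The coefficient of $n_5$ is positive, because $\zeta-uz=(1-u)(1+1/p)>0$. As $u\uparrow1$, the bracket tends to $2-\sqrt2>0$. Fix $u<1$ close enough to one that $n_5>0$.

(h) The equation $\dot C_2=k_2C_2$ determines $\dot m_4$.

As a numerical check, $u=0.9$ gives $p\approx0.260$, $z\approx2.736$, $g\approx0.041$, $n_5\approx14.36$, and $m_4\approx72.02$.

Steps (a)–(d) eliminate ten unknowns as functions of $z$, and steps (e)–(h) determine the other four. The equations were combined invertibly, and each unknown was determined by an equation with a nonzero derivative in that unknown. The Jacobian of the fourteen equations in the fourteen unknowns is therefore nonsingular.

**Step 4: exact equivalence.** Let $\Phi_\delta(\omega)$ be the vector of logarithms of the fourteen polynomials, and define

$$\Psi(\omega,\dot\omega;\delta,h)=\int_0^1D\Phi_\delta(\omega+\tau h\dot\omega)\,\dot\omega\,d\tau.$$

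This function is smooth near the solution in Step 3, which is a zero of $\Psi$ at $\delta=h=0$. By the implicit function theorem, the solution continues smoothly to all $(u_3,\delta,h)$ near $(u,0,0)$.

First take $u_3$ slightly above $u$, with $\delta=h=0$. Equation (9) gives $V>0$. The other inequalities in (8), and $g>0$, persist by continuity from (c), (d), (g), and (10).

Now take $\delta>0$ and $h>0$ small. Both $\omega$ and $\omega+h\dot\omega$ have positive definite $H_1$ and $H_2$, and

$$\Phi_\delta(\omega+h\dot\omega)-\Phi_\delta(\omega)=h\Psi=0.$$

Their values of $\beta$ differ by $hg\ne0$. Step 1 completes the construction. Dropping final periods gives the same conclusion for $T<5$, and Proposition 1 covers $T\ge6$. ∎

### A.5 Proof of Proposition 3

In Appendix A.3, Steps 1 and 3 use only the equations (4). So does Step 2 when $b\ne1$ and $\mu$ has at least three support points. This proves the claims about solutions.

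Take a direction in the null space of the Jacobian. Let $g$, $q$, and $l_j=l_0+jg$ be the derivatives of $\log\eta$, $\log\rho$, and $\log\kappa_j$ at date 4. By (3),

$$\dot A_j=r(q-l_j)-qX+r(g-q)Y,\qquad\dot B_j=l_j-q-g+(q+g)X+rqY.$$

These functions satisfy the same orthogonality conditions as $A_j$ and $B_j$, so (6) holds for them.

The matrix of coefficients on $(X,rY)$ has determinant $-g^2$. If $g\ne0$, the calculation in Step 1 gives $X_0Y_1-X_1Y_0=1$, which again contradicts (6). So $g=0$, and $\dot A_j+\dot B_j$ is constant. The argument in Step 2 gives $\dot B_j\equiv0$, whence $q=l_0=0$.

At dates 3 and 2 in turn, we then have $g=q=0$ and $\dot B_j=l_0$. The last two equations in (4) force the remaining components of the direction to be zero. ∎

### A.6 Proof of Proposition 4

Take two equivalent structures, and write $d_t=v_t-\tilde v_t$. Set

$$n=(J+1)(L+1)-2,\qquad\tau=2L+(2n-2)(k+L),\qquad t_0=\tau+L+1.$$

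Then $2n-2\ge n$ and $T\ge t_0+2L$.

**Step 1: weights on early choices.** Restrict attention to histories with $y_{L+1}=\dots=y_{2L}=0$. Divide periods $2L+1,\dots,\tau$ into $2n-2$ blocks of length $k+L$. In each block allow two paths: $k$ choices of $J$ followed by $L$ zeros, or all zeros. Both start and end in state $\mathbf 0$.

Let $\xi_i(a)$ be the ratio of the first path's probability to the second's in block $i$. Put $\Delta=\max_x[\Lambda(x+M)-\Lambda(x)]=\tanh(M/4)$. Each of the first $k$ periods contributes at least $1-\Delta$ to the derivative of $\log\xi_i$ in $\alpha$. Each of the last $L$ contributes at least $-\Delta$. The condition on $k$ says that $k(1-\Delta)>L\Delta$, so $\xi_i$ is strictly increasing. The same holds for $\tilde\xi_i$.

For any affine functions $\varphi_i$ and any statistic $W$ of the choices after $\tau$, equivalence gives

$$\int C\prod_i\varphi_i(\xi_i)\,\mathbb E_\theta[W\mid a]\,d\mu
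=\int\tilde C\prod_i\varphi_i(\tilde\xi_i)\,\mathbb E_{\tilde\theta}[W\mid a]\,d\tilde\mu.\tag{11}$$

Here $C$ and $\tilde C$ are positive functions, and the expectations are conditional on $\mathbf s_{\tau+1}=\mathbf 0$. Every state has positive probability at each date $t\ge t_0$.

**Step 2: small supports.** Suppose that both distributions have at most $n$ support points. As in Appendix A.3, use $n-1$ factors in (11) to isolate a point $a$, and the other $n-1$ to isolate a surviving point $\tilde a$. The two conditional distributions of the choices after $\tau$ then coincide. Comparing transition probabilities shows that $\tilde\beta_j=\beta_j$ for all $j$, and that $d_t$ is constant for $t\ge t_0$.

**Step 3: a large support.** Otherwise, by symmetry, let $\mu$ have more than $n$ support points. We reach the same conclusion. Fix a state $\mathbf s$ and a date $t_0\le t\le T-L-1$. Consider weights that are linear combinations of

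$$I_{yl}=\mathbb 1\{y_t=y,\ y_{t+1}=\dots=y_{t+l}=0\},\qquad0\le y\le J,\quad0\le l\le L+1.$$

Given $a$ and $\mathbf s_t=\mathbf s$, the mean of $I_{yl}$ is $P_yS_{yl}$. Here $P_y$ is the probability of $y_t=y$, and

$$S_{yl}=\prod_{i=1}^l(1+a\lambda_{yi})^{-1},$$

where $a\lambda_{yi}$ is the odds of a nonzero choice at date $t+i$ along that path. The last factor does not depend on $y$, since $\lambda_{y,L+1}=u_{t+L+1}\equiv u$. For $l\le L+1$, the functions $S_{y0},\dots,S_{yl}$ form a basis of

$$\mathcal R_{yl}=\{Q\,S_{yl}:Q\text{ is a polynomial of degree at most }l\},$$

because their numerators over the common denominator have distinct degrees.

*Claim.* If such a weight $w$ has mean zero for every $a$ under $\tilde\theta$, then its mean $f(a)$ under $\theta$ is identically zero.

To prove this, note that $f$ is rational with a denominator of degree $J+(J+1)L+1=n+2$. Its limits at $0$ and $\infty$ are the values of $w$ at the all-zero and all-$J$ histories. These limits are the same under $\tilde\theta$, so they are zero. Hence $f$ has at most $n$ positive zeros unless it vanishes identically. Apply (11) to $W=\mathbb 1\{\mathbf s_t=\mathbf s\}w$. By the sign principle, $f$ vanishes on the support of $\mu$, which proves the claim.

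*Lag effects and thresholds.* For each $y$, expand $1/(1+a\tilde u)=\sum_lc_{yl}\tilde S_{yl}$, and put $\psi=\sum_{y,l}c_{yl}I_{yl}$. This is a transition function in the sense of Dano (2023). Letting $a\to\infty$ gives $c_{y0}=0$ and $c_{y1}=\tilde\lambda_{y1}/\tilde u$. With $o_j=e^{v_t+\beta_j(\mathbf s)}$, the weight

$$w=\mathbb 1\{y_t<j\}(1-\psi)-\mathbb 1\{y_t\ge j\}\,\psi\,\tilde u/\tilde o_j\tag{12}$$

has mean zero under $\tilde\theta$. By the claim,

$$0=\lim_{a\to\infty}af(a)=\frac1{o_j}-\frac{\tilde\lambda_{J1}}{\tilde o_j\lambda_{J1}}.$$

Write $e_j=\beta_j-\tilde\beta_j$, and let $\mathbf s^+$ be the state that follows $\mathbf s$ after choice $J$. We have shown that

$$d_t+e_j(\mathbf s)=d_{t+1}+e_1(\mathbf s^+).$$

Taking $j=1$ and $\mathbf s=(J,\dots,J)$ gives $d_t=d_{t+1}$. Iterating $\mathbf s\mapsto\mathbf s^+$ then shows that all the $e_j(\mathbf s)$ are equal, and the normalization makes them zero. Thus $d_t$ is constant on $t_0,\dots,T-L$, which contains at least $L+1$ dates. Shift $\tilde v$ and $\tilde\alpha$ so that this constant is zero.

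*Final dates.* Suppose that $d_t=\dots=d_{t+L}=0$. Set $o_2=0$ if $J=1$, so that in all cases $P_1/P_0=a(o_1-o_2)/(1+ao_2)$. Define

$$g_0=\frac{a(o_1-o_2)}{(1+a\tilde u)^m},\qquad g_1=-\frac{1+ao_2}{(1+a\tilde u)^m},$$

where $m\ge1$ is the largest integer for which $g_y\in\tilde{\mathcal R}_{y,L+1}$ for both $y=0,1$. Expand $g_y=\sum_lh_{yl}\tilde S_{yl}$. Some $h_{y,L+1}$ is nonzero. Otherwise each $g_y$ would lie in $\tilde{\mathcal R}_{yL}$, and $m$ could be increased.

Since $P_0g_0+P_1g_1=0$, the claim applies to $\sum_{y,l}h_{yl}I_{yl}$. Subtracting its means under the two parameter values gives

$$\left(\frac1{1+au}-\frac1{1+a\tilde u}\right)\sum_{y=0,1}h_{y,L+1}P_yS_{yL}\equiv0.$$

The functions $P_0S_{0L}$ and $P_1S_{1L}$ are linearly independent, since only the second vanishes at $a=0$. Hence $u=\tilde u$, that is, $d_{t+L+1}=0$. By induction, $d_t=0$ for all $t\ge t_0$.

**Step 4: earlier dates.** In both cases, after a common shift, $\tilde\beta_j=\beta_j$ for all $j$ and $d_t=0$ for $t\ge t_0$. Suppose that $t>L$ and $d_{t+1}=\dots=d_{t+L+1}=0$. Form the weight (12) at date $t$, with $j=1$ and the realized state. It has mean zero under $\tilde\theta$. Under $\theta$, its conditional mean is

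$$\frac{au\,(1-e^{d_t})}{(1+ao_1)(1+au)}.$$

Equivalence forces $d_t=0$. Backward induction completes the proof. ∎
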